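\documentclass[aps,amsmath,amssymb,floatfix,nofootinbib,a4paper]{revtex4}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{On the exact spectrum and the skin effect of the non-hermitian Kitaev chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the open non-hermitian Kitaev chain for every length and all complex parameters, by
expressing its characteristic polynomial through the roots of one cubic equation. For non-zero
pairing, this gives a proof of the limiting spectrum, excludes isolated eigenvalues other than the
zero mode, and yields the splitting of the zero mode with its prefactor. We then find necessary and
sufficient conditions for the absence of the skin effect. Ardonne and Kurasov conjectured that their
sufficient conditions are necessary. We show that this is false, and that exactly two families of
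parameters have to be added. Outside the completed list, at most twelve energies are free of the
skin effect, and this bound is attained.
\end{abstract}
\maketitle

\section{Introduction}

Opening the boundary of a non-hermitian chain can change its entire spectrum and push the
eigenstates to the ends. This skin effect, and its relation to the winding of the periodic spectrum,
has received much attention \cite{YaWa,KuEdBuBe,YoMu,OkKaShSa,ZhYaFa,BeBuKu}. Mathematically, it
belongs to the theory of large (block) Toeplitz matrices \cite{ScSp,Hi,Wi,De}. Widom's formula
writes their characteristic polynomial as a sum over subsets of the roots of a bulk equation. Under
suitable hypotheses, the spectrum converges to curves on which the two middle roots have equal
modulus, together with isolated points at which a boundary coefficient vanishes. Recent work extends
this to singular hopping matrices \cite{KoSB} and applies it to finite size effects \cite{YuXuLe}.
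For a given model, one still has to find the boundary coefficients, check the hypotheses, and decide
which states are localised.

Here we do this for the Kitaev chain \cite{Ki} with arbitrary complex parameters. Finite hermitian
chains were analysed in \cite{LiScMa,KaKoWuKa,MaAr,Le}, and non-hermitian versions in, for instance,
\cite{LiZhZhSo,ZhGuKo,BrNu,RaRaSa}. Our starting point is the work of Ardonne and Kurasov \cite{AK}.
They solved the finite chain when the two hopping amplitudes agree or a pairing amplitude vanishes.
For general parameters, they described the eigenvalue curves of the infinite chain, leaving ten
special energies aside, and found the criterion for a zero mode. They also gave sufficient conditions
for the skin effect to be absent on an extended part of the spectrum, and conjectured that these are
necessary. Raj, Ray and Samal \cite{RaRaSa} later studied the symmetries and phase diagram of the
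same model. To our knowledge, the conjecture has remained open.

Our main result is the complete classification in Table~\ref{tab:skin}. It contains two families that
are missing from \cite{AK}, each with as many free parameters as the phase conditions found there. In
one of them, extended and localised states always coexist. In the other, the skin effect is absent
altogether. We prove that there are no further families. Our second result is the closed formula
Eq.~\eqref{eq:chi} for the characteristic polynomial, which holds without any restriction on the
parameters. It allows us to control the infinite size limit without genericity assumptions.

In Sec.~\ref{sec:model} we fix the notation and introduce the cubic equation.
Sec.~\ref{sec:finite} contains the solution of the finite chain. We use it in Sec.~\ref{sec:zero} to
find all isolated eigenvalues, and in Sec.~\ref{sec:limit} to take the limit of the spectrum.
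The skin effect is classified in Sec.~\ref{sec:skin}. In Sec.~\ref{sec:examples} we work out one
example from each new family, and we close with a discussion in Sec.~\ref{sec:discussion}.

\section{The model and its resolvent cubic}
\label{sec:model}

We use the conventions of \cite{AK}. For $L$ sites and complex $m,t_1,t_2,d_1,d_2$, the hamiltonian is
\begin{equation}
H=\sum_{j=1}^{L}\frac m2\bigl(c_j^\dagger c_j-c_jc_j^\dagger\bigr)
+\sum_{j=1}^{L-1}\bigl(t_1c_j^\dagger c_{j+1}+t_2c_{j+1}^\dagger c_j
+d_1c_j^\dagger c_{j+1}^\dagger+d_2c_{j+1}c_j\bigr)\ .
\end{equation}
Let $\mathcal H_L$ be its $2L\times2L$ Bogoliubov-de Gennes matrix. In terms of vectors
$\psi_n\in\mathbb C^2$ with $\psi_0=\psi_{L+1}=0$, the eigenvalue equation of $\mathcal H_L$ is
\begin{equation}
\label{eq:rec}
C\psi_{n-1}+M\psi_n+B\psi_{n+1}=\lambda\psi_n\ ,\qquad
M=\begin{pmatrix}m&0\\0&-m\end{pmatrix},\quad
B=\begin{pmatrix}t_1&d_1\\-d_2&-t_2\end{pmatrix},\quad
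C=\begin{pmatrix}t_2&-d_1\\d_2&-t_1\end{pmatrix}.
\end{equation}
We abbreviate
\begin{equation}
t_s=t_1+t_2\ ,\qquad t_d=t_1-t_2\ ,\qquad \Delta=d_1d_2\ ,\qquad D=\Delta-t_1t_2=\det B=\det C\ ,
\end{equation}
so that $4D=4\Delta+t_d^2-t_s^2$. A solution $\psi_n=x^n\phi$ of the recurrence exists if the bulk
equation
\begin{equation}
\label{eq:bulk}
F(x,\lambda)=\det(\lambda-M-Bx-C/x)=D(x-1/x)^2-p_+x-p_-/x+s=0
\end{equation}
holds, where $p_\pm=mt_s\pm\lambda t_d$ and $s=\lambda^2-m^2-t_s^2$. Particle-hole symmetry reads
$F(x,\lambda)=F(1/x,-\lambda)$. Setting $x=e^{ik}$ gives the spectrum $\Sigma$ of the infinite periodic
chain, which consists of the values
\begin{equation}
\label{eq:periodic}
\lambda_\pm(k)=it_d\sin k\pm\sqrt{4\Delta\sin^2k+(m+t_s\cos k)^2}\ ,\qquad k\in\mathbb R\ .
\end{equation}

We label the four roots of $x^2F$, with multiplicity, such that $|x_1|\ge|x_2|\ge|x_3|\ge|x_4|$, and
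define
\begin{equation}
\Gamma=\{\lambda\in\mathbb C:\ |x_2|=|x_3|\}\ .
\end{equation}
For $D\neq0$ we have $x_1x_2x_3x_4=1$, and $\Gamma$ is the set described by the Vieta equations of
\cite{AK}. For $D=0$ we take the roots on the Riemann sphere, so that $x_1=\infty$ and $x_4=0$.
If $D=mt_s=0$, then $F$ may vanish identically in $x$ at a flat band energy. There we put $x_2=x_3=1$ by
convention. In all cases, two roots tend to infinity and two to zero as $\lambda\to\infty$, because
$x^2F/\lambda^2\to x^2$.

The quartic is not the most economical description of the open chain. For $D\ne0$, consider the three
numbers $u=x_ix_j+x_kx_l$ that belong to the three ways of pairing the roots. They solve the classical
resolvent cubic $(u^2-4)(u-e_2)+e_1e_3u-e_1^2-e_3^2=0$, where $e_1=p_+/D$, $e_2=s/D-2$ and $e_3=p_-/D$
are the elementary symmetric functions of the $x_i$. We put $v=D(u+2)$ and multiply by $D^3$. The cubic
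becomes $v(v-4D)(v-s)+p_+p_-(v-2D)-D(p_+^2+p_-^2)$, which equals
\begin{equation}
\label{eq:Q}
Q(v)=(v-4D)(v+m^2)(v+t_s^2)-\lambda^2\,v\,(v-4D+t_d^2)\ .
\end{equation}
We use Eq.~\eqref{eq:Q} as the definition of $Q$ for all parameters, including $D=0$.

To each $v$ we attach the two solutions $z_\pm(v)$ of $(z+D)^2=vz$. They obey $z_++z_-=v-2D$ and
$z_+z_-=D^2$. We write $\rho(v)=\max|z_\pm(v)|\ge|D|$. Since also $(z-D)^2=(v-4D)z$, we have, whenever
$\rho(v)>0$,
\begin{equation}
\label{eq:ellipse}
|v|+|v-4D|=2\bigl(\rho(v)+|D|^2/\rho(v)\bigr)\ .
\end{equation}
Thus $\rho$ is an increasing function of $|v|+|v-4D|$, and its level curves are the ellipses with foci
$0$ and $4D$. We label the roots $v_j$ of $Q$ such that $\rho_j=\rho(v_j)$ satisfies
$\rho_1\ge\rho_2\ge\rho_3$. Then
\begin{equation}
\label{eq:Gamma}
\Gamma=\{\lambda:\ \rho_1=\rho_2\}\ .
\end{equation}
For $D\ne0$ this follows from $\rho_1=|Dx_1x_2|$ and $\rho_2=|Dx_1x_3|$. For $D=0$ we have
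$-xF=p_+x^2-sx+p_-$, $Q=v(v^2-sv+p_+p_-)$ and $\rho(v)=|v|$. Both $|x_2|=|x_3|$ and $\rho_1=\rho_2$ are
then equivalent to
\begin{equation}
\label{eq:D0}
s^2=\tau\,p_+p_-\quad\text{for some }\tau\in[0,4]\ .
\end{equation}

\section{Solution for finite $L$, for arbitrary parameters}
\label{sec:finite}

We now compute $\chi_L(\lambda)=\det(\lambda-\mathcal H_L)$. The first step is the standard transfer matrix
argument \cite{Wi,Mo}. What is special here is that the six terms of Widom's expansion combine into
three, whose coefficients are very simple. A related use of Chebyshev polynomials for scalar
five-diagonal matrices appears in \cite{MaVi}. We need the polynomials $P_n(v)=z_+^n+z_-^n$, which obey
\begin{equation}
P_0=2\ ,\qquad P_1=v-2D\ ,\qquad P_{n+1}=(v-2D)P_n-D^2P_{n-1}\ .
\end{equation}
For $D\ne0$, $P_n(v)=2D^nT_n\bigl(\frac{v}{2D}-1\bigr)$, with $T_n$ the Chebyshev polynomial of the first kind.

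Assume at first that $D\ne0$ and that the $v_j$ are distinct. This is the generic situation, as one sees
by setting $\lambda=0$. The $x_i$ are then distinct too, because of $v_1-v_2=D(x_1-x_4)(x_2-x_3)$ and its
permutations. Let $\Phi_n$ be the $2\times2$ matrix solution of the recurrence in Eq.~\eqref{eq:rec} with
$\Phi_0=0$ and $\Phi_1=1$. For large $\lambda$, block Gaussian elimination of $\lambda-\mathcal H_L$ has
the pivots $B\Phi_{n+1}\Phi_n^{-1}$, $n=1,\dots,L$. Hence we have the polynomial identity
\begin{equation}
\chi_L=D^L\det\Phi_{L+1}\ ,
\end{equation}
which also holds for $L=-1,0$ if we put $\chi_{-1}=0$ and $\chi_0=1$.

The four sequences $x_i^n\phi_i$ form a basis of solutions of the recurrence. Consider
\begin{equation}
N_n=\det\begin{pmatrix}\phi_1&\phi_2&\phi_3&\phi_4\\
x_1^n\phi_1&x_2^n\phi_2&x_3^n\phi_3&x_4^n\phi_4\end{pmatrix}\ ,\qquad N_1\neq0\ .
\end{equation}
For any solution, $\psi_n-\Phi_n\psi_1$ is a linear function of $\psi_0$ alone, so $N_n=N_1\det\Phi_n$.
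We expand $N_n$ along its first two rows. The powers $(x_ix_j)^n$ and $(x_kx_l)^n$ of two complementary
pairs get the same coefficient $\pm\det(\phi_i,\phi_j)\det(\phi_k,\phi_l)$, because exchanging two pairs
is an even permutation. It follows that
\begin{equation}
\chi_L=\sum_{j=1}^3\gamma_jP_{L+1}(v_j)\qquad(L\ge-1)\ ,
\end{equation}
with $\gamma_j$ independent of $L$.

As $P_0,P_1,P_2$ have degrees $0,1,2$, the $\gamma_j$ are uniquely fixed by $\chi_{-1}=0$, $\chi_0=1$ and
$\chi_1=\lambda^2-m^2$. These three conditions are met by $\gamma_j=(v_j+t_s^2)/Q'(v_j)$. Indeed,
$P_2=v^2-4Dv+2D^2$, while $\sum_jv_j^n/Q'(v_j)$ equals $0$, $0$, $1$ and $v_1+v_2+v_3=s+4D$ for $n=0,1,2,3$.
We arrive at
\begin{equation}
\label{eq:chi}
\det(\lambda-\mathcal H_L)=\frac1{2\pi i}\oint\frac{(v+t_s^2)P_{L+1}(v)}{Q(v)}\,dv
=\sum_{j=1}^3\frac{(v_j+t_s^2)\,P_{L+1}(v_j)}{Q'(v_j)}\ ,
\end{equation}
where the contour encloses all roots of $Q$. The integral is the coefficient of $v^2$ in the remainder of
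$(v+t_s^2)P_{L+1}$ modulo the monic polynomial $Q$, so it is a polynomial in $\lambda$ and the parameters.
By continuity, \emph{the first equality in Eq.~\eqref{eq:chi} holds for all $L$, all $\lambda$ and all
complex parameters.} The second holds whenever the $v_j$ are distinct.

For $L=2$, the formula gives $\lambda^4-2(m^2+\Delta+t_1t_2)\lambda^2+(m^2+D)^2$, whose roots are the
two-site energies $\pm\sqrt{m^2+\Delta}\pm\sqrt{t_1t_2}$.

When $\Delta=0$, the matrix $\mathcal H_L$ is block triangular in the particle-hole index, and its
eigenvalues are $\pm m+2\sqrt{t_1t_2}\cos\frac{j\pi}{L+1}$ \cite{AK}. \emph{In the rest of the paper we assume
$\Delta\ne0$.}

\section{Isolated eigenvalues and zero modes}
\label{sec:zero}

Outside $\Gamma$, the root $v_1$ is simple and $\rho_1>|D|$. Therefore $v_1$ is holomorphic in $\lambda$, and
so is the solution $z_1$ of $(z+D)^2=v_1z$ with $|z_1|=\rho_1$. Take a small closed disc outside $\Gamma$, and a
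number $R$ such that $\rho_2<R<\rho_1$ on this disc. We shrink the contour in Eq.~\eqref{eq:chi} to the
ellipse $\rho(v)=R$, on which $|P_n|\le2R^n$, and pick up the residue at $v_1$. Since $|D^2/z_1|<R$, we obtain,
uniformly on the disc,
\begin{equation}
\label{eq:asym}
\chi_L(\lambda)=A(\lambda)\,z_1^{L+1}+O(R^L)\ ,\qquad A(\lambda)=\frac{v_1+t_s^2}{Q'(v_1)}\ .
\end{equation}
By Hurwitz's theorem, the eigenvalues outside $\Gamma$ accumulate exactly at the zeros of $A$, with the
corresponding multiplicities, provided that these zeros are isolated. To find them, we note that
\begin{equation}
\label{eq:Qts}
Q(-t_s^2)=-4\Delta\,t_s^2\,\lambda^2\ .
\end{equation}
A zero of $A$ requires $v_1=-t_s^2$. This is impossible for $t_s=0$, since $\rho(0)=|D|<\rho_1$. For $t_s\ne0$
it forces $\lambda=0$. So \emph{no point outside $\Gamma$ other than $\lambda=0$ is a limit of eigenvalues.}
In particular, none of the ten special energies left aside in \cite{AK} gives an isolated non-zero
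eigenvalue.

At $\lambda=0$ the roots of $Q$ are $4D$, $-m^2$ and $-t_s^2$, and $\rho(4D)=|D|$ is minimal. Hence $0\notin\Gamma$
and $A(0)=0$ precisely if $\rho(-t_s^2)>\rho(-m^2)$. By Eq.~\eqref{eq:ellipse}, this means
\begin{equation}
\label{eq:zm}
|t_s|^2+|t_s^2+4D|>|m|^2+|m^2+4D|\ .
\end{equation}
For $D\ne0$ this is the criterion of \cite{AK} in another form, because
$\rho(-w^2)=|D|\exp\bigl(2|\Im\arccos\frac{w}{2\sqrt{-D}}|\bigr)$. If the two sides of Eq.~\eqref{eq:zm} are equal,
then $0\in\Gamma$. If the inequality is reversed, a neighbourhood of the origin is free of eigenvalues for
large $L$.

We can also find the energy of the zero mode in a finite chain. Let $\zeta_\pm$ solve $\zeta^2=m\zeta+D$, so that
the two values $z_\pm(-m^2)$ are $-\zeta_\pm^2$. At $\lambda=0$, the factor $v+t_s^2$ cancels in Eq.~\eqref{eq:chi}, and
\begin{equation}
\label{eq:G}
\chi_L(0)=\frac{P_{L+1}(4D)-P_{L+1}(-m^2)}{m^2+4D}=(-1)^LG_L^2\ ,\qquad
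G_L=\frac{\zeta_+^{L+1}-\zeta_-^{L+1}}{\zeta_+-\zeta_-}=\prod_{j=1}^L\Bigl(m-2\sqrt{-D}\cos\frac{j\pi}{L+1}\Bigr)\ .
\end{equation}
The product form remains valid for $m^2+4D=0$. Its zeros give all parameters with an exactly vanishing
eigenvalue, and extend the lines known for the hermitian chain \cite{KaKoWuKa,Le}.

Now assume Eq.~\eqref{eq:zm}. Then $t_s^2$ differs from $0$, $m^2$ and $-4D$. Let $\eta$ be the solution of
$\eta^2=t_s\eta+D$ of larger modulus, so that $z_1(0)=-\eta^2$. Solving $Q(v_1)=0$ to first order in $\lambda^2$
with Eq.~\eqref{eq:Qts}, we get
\begin{equation}
A(\lambda)=A_2\lambda^2+O(\lambda^4)\ ,\qquad A_2=\frac{4\Delta t_s^2}{(t_s^2+4D)^2(t_s^2-m^2)^2}\neq0\ .
\end{equation}
As $\chi_L$ is even, exactly one pair of eigenvalues $\pm\epsilon_L$ tends to zero. Fix $q$ with
$\rho(-m^2)/\rho(-t_s^2)<q<1$, and choose $R$ and a disc around the origin on which $\rho_2<R<q\rho_1$.
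Eq.~\eqref{eq:asym} first gives $\epsilon_L^2=O(q^L)$, and therefore
$z_1(\epsilon_L)^{L+1}=(-\eta^2)^{L+1}(1+O(Lq^L))$. The remainder in Eq.~\eqref{eq:asym} is even and
holomorphic, so by Cauchy's estimate it equals $\chi_L(0)+\lambda^2O(R^L)$. The eigenvalue equation thus reads
$A_2\epsilon_L^2(-\eta^2)^{L+1}(1+O(Lq^L))=-\chi_L(0)$. The factor $L$ is removed by starting from a slightly
smaller $q$, and we conclude that
\begin{equation}
\label{eq:split}
\epsilon_L=\pm\frac{(t_s^2+4D)(t_s^2-m^2)}{2t_s\sqrt\Delta}\;\frac{G_L}{\eta^{L+1}}\;\bigl(1+O(q^L)\bigr)\ .
\end{equation}
The error is relative, so the formula stays valid when $G_L$ oscillates or vanishes. For
$t_1=t_2=d_1=d_2=t$ and $h=m/(2t)$, it reduces to the Ising result $2t(1-h^2)h^L$ \cite{Pf}.

\section{The spectrum in the $L\rightarrow\infty$ limit}
\label{sec:limit}

It remains to show that the eigenvalues fill all of $\Gamma$. We follow the potential theoretic route of
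\cite{Hi,Wi,De}. It needs $A\neq0$ almost everywhere outside $\Gamma$, which we have just proved, and it needs
$\Gamma$ to have zero area. The set $\Gamma$ is compact and semi-algebraic. If it has no interior points, it is
therefore a finite union of analytic arcs and points. For $D=0$ this is the case, because
Eq.~\eqref{eq:D0} has at most four solutions $\lambda$ for each $\tau$.

For $D\ne0$, suppose that $\Gamma$ contains a disc. On a smaller disc the ordered roots $x_i$ are holomorphic,
and $x_2/x_3$ is then a constant $\omega$ of modulus one. We continue the four roots along a path that avoids the
finitely many branch points, into a region $|\lambda|>\Lambda$ where two roots lie outside the unit circle and two
inside. The continuations of $x_2$ and $x_3$ have equal modulus, so they form the outer or the inner pair. For each of
these two pairs, $J=x/x'+x'/x$ is holomorphic on $|\lambda|>\Lambda$, and particle-hole symmetry gives
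$J_{\rm in}(\lambda)=J_{\rm out}(-\lambda)$. One of the two equals $\omega+1/\omega$, and hence both do.
Continuing back, we find $|x_1|=|x_4|$ on the disc. All four roots then have modulus one, so the disc lies in the
curve $\Sigma$. This is a contradiction.

Let $\mu_L$ be the measure that gives weight $1/(2L)$ to each eigenvalue of $\mathcal H_L$. The supports are
uniformly bounded. By Eq.~\eqref{eq:asym}, the logarithmic potential $\frac1{2L}\log|\chi_L|$ of $\mu_L$ tends to
$\frac12\log\rho_1$ outside $\Gamma\cup\{0\}$, that is, almost everywhere. Weak convergence of such measures implies
convergence of their potentials in $L^1_{\rm loc}$. Every weak limit point of the $\mu_L$ thus has the potential
$\frac12\log\rho_1$, and so
\begin{equation}
\label{eq:dos}
\mu_L\to\mu=\frac1{4\pi}\nabla^2\log\rho_1\ .
\end{equation}

Outside $\Gamma$, $\log\rho_1=\log|z_1|$ is harmonic, so $\mu$ is supported in $\Gamma$. For the converse we use
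Vesentini's theorem: the logarithm of the spectral radius of a holomorphic matrix function is subharmonic \cite{Ra}.
The six numbers $z_\pm(v_j)$ are the roots of a monic polynomial whose coefficients are polynomials in $\lambda$.
Its companion matrix has a second exterior power with spectral radius $\rho_1\rho_2$, so $\log(\rho_1\rho_2)$ is
subharmonic. Suppose that $\log\rho_1$ were harmonic near a point $\lambda_0\in\Gamma$. Then
$\log(\rho_2/\rho_1)\le0$ would be subharmonic there, and would vanish at $\lambda_0$. By the maximum principle it would
vanish on a disc, which we have excluded. So the support of $\mu$ is all of $\Gamma$, and every neighbourhood of
a point of $\Gamma$ contains eigenvalues for all large $L$.

Together with Sec.~\ref{sec:zero}, this proves the following. \emph{For all complex parameters with
$d_1d_2\ne0$, the spectrum of $\mathcal H_L$ converges in the Hausdorff distance to $\Gamma\cup\{0\}$ if
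Eq.~\eqref{eq:zm} holds, and to $\Gamma$ otherwise. The limiting distribution of the eigenvalues is
Eq.~\eqref{eq:dos}, and its support is $\Gamma$.}

\section{Absence of the skin effect}
\label{sec:skin}

As in \cite{AK}, we call an energy free of the skin effect if it belongs to
\begin{equation}
S=\{\lambda:\ |x_2|=|x_3|=1\}\subset\Gamma\ .
\end{equation}
Recall that either $x_1x_2x_3x_4=1$, or $x_1=\infty$ and $x_4=0$. It follows that $\lambda\in S$ if and only if at least two
roots, counted with multiplicity, lie on the unit circle. It also follows that no root lies on the unit circle if
$\lambda\in\Gamma\setminus S$. Thus $S=\Gamma\cap\Sigma$. The weight of the states without skin effect is $\mu(S)$.

For $D\ne0$, we first confirm that this definition describes the eigenvectors. Let $\psi$ be a normalised
eigenvector of $\mathcal H_L$, for a sequence of eigenvalues that tends to $\lambda\in\Gamma$ as $L\to\infty$. The
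transfer matrix of Eq.~\eqref{eq:rec} has the eigenvalues $x_i$. If $|x_2(\lambda)|<q<1$, then $x_1$ is simple and
$|x_1|>1$. Spectral projection gives $\psi_n=\psi_n'+x_1^{n-L-1}\phi$, where $\|\psi'_n\|\le Kq^n$ with $K$ independent of
$L$. The condition $\psi_{L+1}=0$ yields $\|\phi\|\le Kq^{L+1}$, so that $\|\psi_n\|\le2Kq^n$. The state is
exponentially localised at the left end. For $|x_2(\lambda)|>1$, the same holds at the right end.

If instead $\lambda\in S$, then $\max_n\|\psi_n\|\to0$. Otherwise, we centre $\psi$ at its maximum and pass to a
subsequence. The limit is a non-zero square summable solution at energy $\lambda$, either on the whole line or on a half line
with $\psi=0$ at its end. The first is impossible, because a solution cannot belong to the roots with $|x|<1$ and to those with
$|x|>1$ at once. The second is impossible because at most one root lies strictly on either side of the unit circle, and a
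single mode $x_i^n\phi_i$ vanishes nowhere.

We will use two general facts, valid for $mt_s\ne0$ and any $D$. They are forms of the correspondence between winding and skin
effect \cite{OkKaShSa,ZhYaFa}:
\begin{equation}
\label{eq:facts}
\mathbb C\setminus\Sigma\ \text{connected}\ \Longrightarrow\ S=\Gamma\ ,\qquad\qquad
S=\Gamma\ \Longrightarrow\ S=\Sigma\ .
\end{equation}
For the first, note that the number of roots inside the unit circle is locally constant outside $\Sigma$, and equals two for
large $\lambda$. If $\mathbb C\setminus\Sigma$ is connected, it is two throughout, so $\Gamma\subset\Sigma$.
For the second, note that outside $\Gamma$ the roots $x_3,x_4$ solve a monic quadratic equation with holomorphic coefficients, so
$|x_3|$ is subharmonic. It tends to zero at infinity and, if $S=\Gamma$, to one on $\Gamma$. It cannot equal one on an open set,
since $\Sigma$ is a curve. Hence $|x_3|<1$ outside $\Gamma$, and $|x_2|>1$ by particle-hole symmetry. This gives $\Sigma\subset\Gamma$.

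The case $mt_st_d=0$, which we call class I, is known \cite{AK}. Here $F$ is invariant under $x\to1/x$ (if $t_d=0$) or under
$x\to-1/x$ (if $mt_s=0$). So $|x_2|=1/|x_3|$ and $|x_1|=1/|x_4|$, which gives $S=\Gamma=\Sigma$.

From now on $mt_st_d\ne0$. We write $\lambda=it_dE$ and introduce the reduced parameters
\begin{equation}
\label{eq:abc}
a=\frac{4D}{t_d^2}\ ,\qquad b=\frac{2mt_s}{t_d^2}\neq0\ ,\qquad c=\frac{m^2+t_s^2}{t_d^2}\ .
\end{equation}
On the unit circle, the bulk equation and its solutions become
\begin{gather}
\label{eq:f}
f(k)=-F(e^{ik},\lambda)/t_d^2=E^2-2E\sin k+a\sin^2k+b\cos k+c=0\ ,\\
\label{eq:W}
E=\sin k\pm\sqrt{W(k)}\ ,\qquad W(k)=(1-a)\sin^2k-b\cos k-c=-\frac{4\Delta\sin^2k+(m+t_s\cos k)^2}{t_d^2}\ .
\end{gather}
We have to find all $E$ for which $f$ has two real zeros $k,k'$ modulo $2\pi$, a double zero being allowed.

\subsection{Real reduced parameters}

We say that the chain is in class II if $a$, $b$ and $c$ are real. If $E$ is real too, then $f$ is real and periodic.
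A zero is then either multiple or accompanied by a second one, so every real value in Eq.~\eqref{eq:W} gives a point of $S$.

No other value does. If $E$ is not real, the imaginary part of Eq.~\eqref{eq:f} gives $\sin k=\sin k'=\Re E$. Then
$f(k)=f(k')$ and $b\ne0$ give $\cos k=\cos k'$, so the zero must be double. The imaginary part of
$f'(k)=-2E\cos k+2a\sin k\cos k-b\sin k=0$ gives $\cos k=0$, and then $b=0$, a contradiction. Hence
\begin{equation}
\label{eq:SII}
S=\{\lambda_\pm(k):\ W(k)\ge0\}\ .
\end{equation}

The function $W$ is a non-constant polynomial in $\cos k$ of degree at most two, so there are three possibilities.
If $W\le0$ everywhere, $S$ has at most four points. If $W\ge0$ everywhere, $\Sigma$ is a bounded subset of a line, and
$S=\Gamma=\Sigma$ by Eq.~\eqref{eq:facts}. If $W$ takes both signs, then $S\ne\Sigma$, so $S\ne\Gamma$ by Eq.~\eqref{eq:facts}.
In this last case $S$ contains a line segment. As $\Gamma$ is semi-algebraic and one-dimensional, it coincides with this segment
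near all but finitely many of its points. Both $S$ and $\Gamma\setminus S$ thus contain a non-empty relatively open part of the
support of $\mu$, and $0<\mu(S)<1$.

Class II splits into two families, because $m^2/t_d^2$ and $t_s^2/t_d^2$ are the roots of $X^2-cX+b^2/4$.
For $c^2\ge b^2$ (class IIa), both roots are real. Then $m/t_s$, $t_d^2/t_s^2$ and $\Delta/t_s^2$ are real, and we recover the phase
conditions of \cite{AK}. For $c^2<b^2$ (class IIb), the roots are non-real complex conjugates. Then $|m|=|t_s|$, but $m/t_s$ is not
real. This family is new. It corresponds to the vanishing of a factor $|m|^2-|t_s|^2$ that occurs in the phase analysis of
\cite{AK}, a possibility which is not pursued there. In class IIb we have $W(0)W(\pi)=c^2-b^2<0$, so states with and without skin
effect always coexist.

\subsection{Complex reduced parameters}

We first treat the parameters with $m^2+4\Delta=t_s^2$, the complex version of the Barouch-McCoy circle of the XY chain \cite{BaMc}.
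Here the square root in Eq.~\eqref{eq:periodic} can be taken, and $F=(\lambda-\lambda_+)(\lambda-\lambda_-)$ with
\begin{equation}
\label{eq:ellipses}
\lambda_\pm(k)=it_d\sin k\pm(t_s+m\cos k)\ .
\end{equation}
If $m/t_d$ is not purely imaginary, each band runs once through an ellipse, with non-zero velocity. The two ellipses have different
centres $\pm t_s$. The set $S$ is their intersection, which has at most four points. If $m/t_d$ is purely imaginary (class III), the ellipses
collapse to two parallel segments, and Eq.~\eqref{eq:facts} gives
\begin{equation}
\label{eq:SIII}
S=\Gamma=\Sigma=\Bigl\{\pm t_s+\xi\sqrt{m^2-t_d^2}:\ -1\le\xi\le1\Bigr\}\ .
\end{equation}
The phase of $t_s$ is arbitrary. Unless $t_s/m$ is real, these chains belong neither to class II nor to the list of \cite{AK}.

We now show that there is nothing else. The idea of counting self-intersections of a trigonometric curve with B\'ezout's theorem
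goes back to Quine \cite{Qu}, see also \cite{KaKo}. In our two-band problem, it leads to a plane cubic.
Write $k=\theta+\alpha$ and $k'=\theta-\alpha$. That $k$ and $k'$ are two zeros of $f$ means that
$[f(k)-f(k')]/(2\sin\alpha)$ and $[f(k)+f(k')]/2$ both vanish, that is,
\begin{align}
\label{eq:diff}
-2E\cos\theta+2a\sin\theta\cos\theta\cos\alpha-b\sin\theta&=0\ ,\\
\label{eq:mean}
E^2-2E\sin\theta\cos\alpha+a(\sin^2\theta\cos^2\alpha+\cos^2\theta\sin^2\alpha)+b\cos\theta\cos\alpha+c&=0\ .
\end{align}
For $\sin\alpha=0$, Eq.~\eqref{eq:diff} says that $f'(k)=0$, so double zeros are included. Since $b\ne0$, it also shows that
$\cos\theta\ne0$. We introduce the real variables
\begin{equation}
\label{eq:ry}
r=\cos\theta\cos\alpha=\frac{\cos k+\cos k'}2\ ,\qquad y=\cos^2\theta=\frac{1+\cos(k+k')}2\ .
\end{equation}
Then Eq.~\eqref{eq:diff} gives $E=(ar-b/2)\tan\theta$. With $n=ar^2-br$, Eq.~\eqref{eq:mean} becomes
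$[(a-1)n+b^2/4]\tan^2\theta+ay-n+c=0$. Multiplying by $y$, we obtain
\begin{equation}
\label{eq:g}
g(r,y)=(ar^2-br)(a-1-ay)+ay^2+\Bigl(c-\frac{b^2}4\Bigr)y+\frac{b^2}4=0\ .
\end{equation}
These steps can be reversed, so for all complex $a,b,c$ with $b\ne0$,
\begin{equation}
\label{eq:Sgen}
S=\Bigl\{\pm it_d\Bigl(ar-\frac b2\Bigr)\sqrt{\frac{1-y}y}\ :\ r,y\in\mathbb R,\ \ g(r,y)=0,\ \ 0<y\le1,\ \ r^2\le y\Bigr\}\ .
\end{equation}

Assume now that $a,b,c$ are not all real, and that $m^2+4\Delta\ne t_s^2$. If $a=0$, then $g/b=r+(c/b-b/4)y+b/4$. Its imaginary part
is an affine function of $y$ that is not identically zero, so $g$ has at most one real zero.

If $a\ne0$, then $g$ is a cubic, and
\begin{equation}
\label{eq:ag}
a\,g(r,y)=\Bigl(ar-\frac b2\Bigr)^2(a-1-ay)+\Bigl(ay+\frac{m^2}{t_d^2}\Bigr)\Bigl(ay+\frac{t_s^2}{t_d^2}\Bigr)\ .
\end{equation}
This cubic is irreducible over $\mathbb C$. If it had two factors linear in $r$, the last term divided by $a-1-ay$ would be the
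square of a rational function of $y$. That is impossible, as this ratio has odd degree. A factor that depends only on $y$ would
require the last term to vanish at $ay=a-1$. But its value there is $4\Delta(m^2+4\Delta-t_s^2)/t_d^4\ne0$.

The only cubic term of $\tilde g=-g/a^2$ is $r^2y$. Its coefficients of $y^2$, $ry$ and $y$ are $-1/a$, $-b/a$ and $-(c-b^2/4)/a^2$,
and by assumption these are not all real. Taking the imaginary part of every coefficient of $\tilde g$ therefore gives a non-zero
polynomial of degree at most two. It vanishes at every real zero of $g$, and it has no factor in common with the irreducible cubic.
By B\'ezout's theorem, $g$ has at most six real zeros. Eq.~\eqref{eq:Sgen} then shows that $S$ has at most twelve points.

A finite set $S$ has no weight when $mt_s\neq0$. Indeed, on $S$ we have $\rho_1\ge|D|>0$ or, if $D=0$, $\rho_1=|p_+|=|p_-|>0$. The
potential $\frac12\log\rho_1$ is thus bounded near $S$, and $\mu$ has no atom there.

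\begin{table}[t]
\begin{tabular}{c | l | c | c}
class & condition on parameters & energies without skin effect & status\\
\hline
I & $mt_st_d=0$ & $\lambda_\pm(k)$, all $k$ & Ref.~\cite{AK}\\
IIa & $m/t_s,\ t_d^2/t_s^2,\ \Delta/t_s^2\in\mathbb R$ & $\lambda_\pm(k)$ with $W(k)\ge0$ & Ref.~\cite{AK}\\
IIb & $|m|=|t_s|$;\ \ $m/t_s\notin\mathbb R$;\ \ $mt_s/t_d^2,\ D/t_d^2\in\mathbb R$ & $\lambda_\pm(k)$ with $W(k)\ge0$ & new\\
III & $m^2+4\Delta=t_s^2$;\ \ $m/t_d\in i\mathbb R$ & $\lambda_\pm(k)$, all $k$ & new for $m/t_s\notin\mathbb R$\\
\hline
 & none of the above & at most twelve, Eq.~\eqref{eq:Sgen} & new
\end{tabular}
\caption{The set $S$ for all complex parameters with $\Delta=d_1d_2\ne0$. Below the first line, $mt_st_d\ne0$ is assumed.
The function $W$ is defined in Eq.~\eqref{eq:W}.}
\label{tab:skin}
\end{table}

We collect the result in Table~\ref{tab:skin}. \emph{Let $d_1d_2\ne0$. The skin effect is absent on all of $\Gamma$ if and only if the
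chain is in class I, in class III, or in class II with $\min_kW\ge0$. States with and without skin effect both have positive weight if and
only if the chain is in class II and $W$ takes both signs. In every other case $\mu(S)=0$, and $S$ has at most twelve points.}

Isolated points of $S$ are known as Bloch points, and are related to self-intersections of the periodic spectrum \cite{SoYaWa,PiWaLiYa}.
An example with six of them appears in \cite{AK}. In Appendix~\ref{app:twelve} we show that twelve occur on a non-empty open set of
parameters, so the bound is sharp.

\section{Analysis of two examples}
\label{sec:examples}

We illustrate the results with two counterexamples to the conjecture of \cite{AK}, both of which can be checked by hand. In both,
$mt_st_d\Delta\ne0$ and $m/t_s$ is not real, so none of the conditions given there applies.

The first has $m=2-i$, $t_1=1+i$, $t_2=1$, $d_1=1$ and $d_2=i$. Then $t_s=2+i$, $t_d=i$ and $D=-1$, so the chain is in class IIb. We find
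\begin{equation}
F(e^{ik},\lambda)=\lambda^2+2\lambda\sin k+4\sin^2k-10\cos k-6\ ,\qquad
\lambda_\pm(k)=-\sin k\pm\sqrt{(3\cos k+1)(\cos k+3)}\ .
\end{equation}
The momenta with $\cos k\ge-1/3$ sweep out a real interval that contains $[-4,4]$. This interval is $S$. The remainder of $\Gamma$ has
positive weight and shows the skin effect. The two sides of Eq.~\eqref{eq:zm} are equal, so the chain is gapless. This holds throughout
class IIb, since $m^2/t_d^2$ and $t_s^2/t_d^2$ are conjugate and $D/t_d^2$ is real.

The second has $m=2$, $t_1=1+2i$, $t_2=1$, $d_1=1$ and $d_2=-1+2i$. Then $t_s=2+2i$, $t_d=2i$, $D=-2$ and $m^2+4\Delta=8i=t_s^2$, so the
chain is in class III. We find
\begin{equation}
\lambda_\pm(k)=-2\sin k\pm(2+2i+2\cos k)\ ,\qquad S=\Gamma=\pm(2+2i)+[-2\sqrt2,2\sqrt2]\ .
\end{equation}
There is no skin effect, although $|t_1|\ne|t_2|$ and the spectrum does not lie on a line. Eq.~\eqref{eq:zm} reads $8+8\sqrt2>8$, so there
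is a zero mode. Its energy follows from Eq.~\eqref{eq:split} with $G_L=2^{(L+1)/2}\sin\frac{(L+1)\pi}4$, and it is exactly zero if and only if
$L\equiv3\pmod4$.

\section{Discussion}
\label{sec:discussion}

We obtained the characteristic polynomial of the open non-hermitian Kitaev chain for all lengths and all complex parameters. For
$d_1d_2\ne0$, we deduced the full limiting spectrum and the splitting of the zero mode. We also determined all energies without skin effect.
This corrects the conjectured classification of \cite{AK} by two families, and proves that the corrected list is complete.

The cubic Eq.~\eqref{eq:Q} is invariant under $m\leftrightarrow t_s$ at fixed $t_d$ and $D$. For $D=t_d=0$, this is the Kramers-Wannier duality
of the Ising chain. The exchange preserves $\Sigma$, $\Gamma$ and $S$, but reverses Eq.~\eqref{eq:zm}, and it explains both new families.
In class IIb it acts on $m^2/t_d^2$ and $t_s^2/t_d^2$ as complex conjugation, so the bulk equation is real even though the couplings are not.
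Class III is the image of chains with $\Delta=0$ and $|t_1|=|t_2|$.

The reduction to a single cubic relies on the bulk equation having four roots. For longer range couplings, the curve that replaces
Eq.~\eqref{eq:g} has higher degree. Our results suggest looking for extended states wherever that curve is real or has a real component,
but we have not carried out this analysis.

\appendix

\section{Chains with twelve Bloch points}
\label{app:twelve}

Every triple $(a,b,c)$ with $b\ne0$ comes from a chain: take $t_d=1$, $D=a/4$ and $m\pm t_s=\sqrt{c\pm b}$. We choose three distinct angles
$\theta_j\in(0,\pi/2)$ and put
\begin{equation}
y_j=\cos^2\theta_j\ ,\qquad \sigma=y_1+y_2+y_3\ ,\qquad r_0=\sqrt{y_1y_2y_3}\ ,\qquad \kappa=(1-y_1)(1-y_2)(1-y_3)\ .
\end{equation}
Let $a$ be any non-real number, and set $b=2ar_0$ and $c=a(1-\sigma)-a^2\kappa$. The last term of Eq.~\eqref{eq:ag} equals
$a^2y^2+acy+b^2/4$, so that
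\begin{equation}
g/a=a\bigl[(r-r_0)^2(1-y)-\kappa y\bigr]-\bigl[(r-r_0)^2-h(y)\bigr]\ ,\qquad h(y)=y^2+(1-\sigma)y+r_0^2\ .
\end{equation}
At a real zero, both brackets vanish. Expanding shows that $(1-y)h(y)-\kappa y=-(y-y_1)(y-y_2)(y-y_3)$. The real zeros of $g$ are
therefore the solutions of
\begin{equation}
(y-y_1)(y-y_2)(y-y_3)=0\ ,\qquad (r-r_0)^2=h(y)\ .
\end{equation}
As $h(y_j)=\kappa y_j/(1-y_j)>0$, there are six solutions, and the Jacobian is non-zero at each of them. Explicitly, they are
$y=\cos^2\theta_1$, $r=\cos\theta_1\cos(\theta_2\pm\theta_3)$ and the cyclic permutations. All of them satisfy $r^2<y<1$ and
$E^2=a^2\kappa\ne0$.

By the implicit function theorem, six distinct real zeros with $r^2<y<1$ and $E\ne0$ persist for all nearby parameters. Among these, we keep
the non-empty open set on which $\Delta\ne0$, $m^2+4\Delta\neq t_s^2$ and $b/a\notin\mathbb R$.

On this set, no energy has three roots on the unit circle. If it had, the fourth root would lie there too, which implies $e_3=e_1^*$.
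But $e_1+e_3=2mt_s/D=4b/a$ is not real. Each point of $S$ thus determines its pair $\{k,k'\}$, and hence $(r,y)$ by Eq.~\eqref{eq:ry}.
Different zeros of $g$ consequently give different pairs $\pm\lambda$ in Eq.~\eqref{eq:Sgen}, with $\lambda\ne0$. Together with the upper
bound of Sec.~\ref{sec:skin}, this shows that $S$ has exactly twelve points.

\begin{thebibliography}{99}
\bibitem{YaWa} S. Yao and Z. Wang, Phys. Rev. Lett. {\bf 121}, 086803 (2018).
\bibitem{KuEdBuBe} F. K. Kunst, E. Edvardsson, J. C. Budich and E. J. Bergholtz, Phys. Rev. Lett. {\bf 121}, 026808 (2018).
\bibitem{YoMu} K. Yokomizo and S. Murakami, Phys. Rev. Lett. {\bf 123}, 066404 (2019).
\bibitem{OkKaShSa} N. Okuma, K. Kawabata, K. Shiozaki and M. Sato, Phys. Rev. Lett. {\bf 124}, 086801 (2020).
\bibitem{ZhYaFa} K. Zhang, Z. Yang and C. Fang, Phys. Rev. Lett. {\bf 125}, 126402 (2020).
\bibitem{BeBuKu} E. J. Bergholtz, J. C. Budich and F. K. Kunst, Rev. Mod. Phys. {\bf 93}, 015005 (2021).
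\bibitem{ScSp} P. Schmidt and F. Spitzer, Math. Scand. {\bf 8}, 15 (1960).
\bibitem{Hi} I. I. Hirschman, Illinois J. Math. {\bf 11}, 145 (1967).
\bibitem{Wi} H. Widom, Adv. Math. {\bf 13}, 284 (1974).
\bibitem{De} S. Delvaux, Math. Nachr. {\bf 285}, 1935 (2012).
\bibitem{KoSB} L. Koekenbier and H. Schulz-Baldes, {\em Asymptotic spectra of singular block Toeplitz matrices}, arXiv:2612.01216.
\bibitem{YuXuLe} S.-Y. Yuan, W.-T. Xue and C. H. Lee, {\em Genesis of non-Hermitian spectral scaling}, arXiv:2612.18803.
\bibitem{Ki} A. Yu. Kitaev, Phys.-Usp. {\bf 44}, 131 (2001).
\bibitem{LiScMa} E. Lieb, T. Schultz and D. Mattis, Ann. Phys. {\bf 16}, 407 (1961).
\bibitem{KaKoWuKa} K. Kawabata, R. Kobayashi, N. Wu and H. Katsura, {\em Exact zero modes in twisted Kitaev chains}, arXiv:1702.00197.
\bibitem{MaAr} I. Mahyaeh and E. Ardonne, J. Phys. Commun. {\bf 2}, 045010 (2018).
\bibitem{Le} N. Leumer, M. Marganska, B. Muralidharan and M. Grifoni, {\em Exact eigenvectors and eigenvalues of the finite Kitaev chain and its topological properties}, arXiv:1909.10971.
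\bibitem{LiZhZhSo} C. Li, X. Z. Zhang, G. Zhang and Z. Song, {\em Topological phases in Kitaev chain with imbalanced pairing}, arXiv:1707.04718.
\bibitem{ZhGuKo} X.-M. Zhao, C.-X. Guo, S.-P. Kou, L. Zhuang and W.-M. Liu, {\em Defective Majorana zero modes in non-Hermitian Kitaev chain}, arXiv:2010.11451.
\bibitem{BrNu} P. Brighi and A. Nunnenkamp, {\em Pairing-induced phase transition in the non-reciprocal Kitaev chain}, arXiv:2510.24851.
\bibitem{RaRaSa} A. Raj, S. Ray and S. S. Samal, {\em Symmetry and topology in a non-Hermitian Kitaev chain}, arXiv:2601.00951.
\bibitem{AK} E. Ardonne and V. Kurasov, {\em On the non-hermitian Kitaev chain}, arXiv:2411.14776.
\bibitem{Mo} L. G. Molinari, Linear Algebra Appl. {\bf 429}, 2221 (2008).
\bibitem{MaVi} R. B. Marr and G. H. Vineyard, SIAM J. Matrix Anal. Appl. {\bf 9}, 579 (1988).
\bibitem{Pf} P. Pfeuty, Ann. Phys. {\bf 57}, 79 (1970).
\bibitem{Ra} T. Ransford, {\em Potential Theory in the Complex Plane} (Cambridge University Press, 1995), Sec.~6.4.
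\bibitem{BaMc} E. Barouch and B. M. McCoy, Phys. Rev. A {\bf 3}, 786 (1971).
\bibitem{Qu} J. R. Quine, Proc. Amer. Math. Soc. {\bf 39}, 353 (1973).
\bibitem{KaKo} S. Kalmykov and L. V. Kovalev, {\em Self-intersections of Laurent polynomials and the density of Jordan curves}, arXiv:1902.02468.
\bibitem{SoYaWa} F. Song, S. Yao and Z. Wang, Phys. Rev. Lett. {\bf 123}, 246801 (2019).
\bibitem{PiWaLiYa} J. Pi, C. Wang, Y.-C. Liu and Y. Yan, {\em Geometric origin of self-intersection points in non-Hermitian energy spectra}, arXiv:2502.04755.
\end{thebibliography}

\end{document}
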